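\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title{The ring of projective invariants of $n$ points on the line over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\it Remark}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\sU{\mathsf{U}}
\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}
\def\sF{\mathsf{F}}
\let\mf\mathfrak
\let\ol\overline

\begin{document}

\begin{abstract}
The ring of projective invariants of an even number $n$ of ordered points on the line is generated by matchings. We determine its ideal of relations over $\Z$. For every $n\ge 8$ it is generated by binomial quadrics and a single cubic, and the cubic can be omitted exactly when $3$ is invertible. Howard, Millson, Snowden and Vakil obtained an integral presentation for $n=8$, with a computer, and a presentation over $\Z[1/12!]$ for general $n$. For all other weightings of the points we find that quadrics generate over $\Z$. We also show that quadric generation cannot be strengthened in the two ways that had been hoped for: for even $n\ge8$, over any field, the ring is not Koszul and does not satisfy Green's property $N_2$. No computer calculation is used.
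\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an even integer $n$, and let $R_n$ be the projective coordinate ring, over $\Z$, of the GIT quotient $(\P^1)^n/\!/\mathrm{SL}(2)$. It is spanned by invariants attached to regular graphs on $n$ vertices. Kempe \cite{Kempe} showed that the matchings generate it. Write $I_n$ for the kernel of $\Sym(R_n^{(1)})\to R_n$, and $Q_n\subset I_n$ for the ideal generated by the quadratic relations.

Two decompositions of the same graph into matchings give a relation. For a graph of degree two we call this a \emph{binomial relation}. It is \emph{simplest} if the graph consists of two $4$-cycles and doubled edges. The two decompositions of the graph consisting of $K_{3,3}$ and tripled edges give a cubic, the \emph{Segre relation}. It is classical that $I_2=I_4=0$ and that the Segre relation generates $I_6$.

Howard, Millson, Snowden and Vakil \cite{HMSV8} gave a conceptual proof that $I_8$ is generated by quadrics in characteristic zero. They showed by computer that over $\Z$ one more cubic is needed, and only at the prime $3$. They later proved that $I_n$ is generated by quadrics over $\Z[1/12!]$ for all $n\ge8$ \cite{HMSV2}. We prove the integral statement for all $n$.

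\begin{theorem}\label{mainthm}
Let $n\ge8$ be even. Over $\Z$, the binomial relations generate $Q_n$, and together with any one Segre relation they generate $I_n$. Moreover
\[
(I_n/Q_n)^{(d)}\cong\Z/3\qquad\text{for every } d\ge3 .
\]
Thus over a commutative ring $k$ the ideal of relations is generated by quadrics if and only if $3$ is invertible in $k$.
\end{theorem}

For positive weights $w=(w_1,\dots,w_r)$, let $R_w$ be the ring whose degree $d$ piece is spanned by the graphs with valences $dw$, and let $I_w$ be its ideal of relations. We assume that $|w|=\sum w_i$ is even; otherwise one replaces $w$ by $2w$.

\begin{corollary}\label{cor:weights}
If some $w_i$ is at least $2$, then $I_w$ is generated by quadrics over $\Z$.
\end{corollary}

The simplest binomial relations were shown in \cite{HMSV3} to generate $I_n$ over $\Z[1/12!]$, and it was suggested there that $\Z[1/6]$ should suffice. This is true, and is best possible.

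\begin{corollary}\label{cor:simplest}
For even $n\ge8$ the simplest binomial relations generate $I_n$ over $\Z[1/6]$. For even $n\ge10$ they generate it over $k$ only if $6$ is invertible in $k$.
\end{corollary}

Beyond quadric generation, the natural properties to ask for are Koszulness and Green's conditions $N_p$. Recall that a graded algebra $R$ over a field $k$ is \emph{Koszul} if $\Tor_i^R(k,k)$ is concentrated in degree $i$ for all $i$. Property $N_2$ requires the ideal to be generated by quadrics whose syzygies are generated by linear ones. Hering and Howard \cite[\S3]{HH} saw from its Hilbert series that $R_8$ is not Koszul, and asked about $R_{10}$ and about large $n$. Whether $N_p$ holds for large $n$ is asked there and in \cite[\S1]{HMSV0}. Both questions have negative answers.

\begin{theorem}\label{mainthm2}
Let $k$ be any field, let $n$ be even and put $R=R_n\otimes k$.
\begin{enumerate}
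\item[(a)] If $n\ge6$, then $\Tor^R_{n/2-1}(k,k)$ is non-zero in some degree $\ge n/2$. In particular $R$ is not Koszul, and its ideal has no quadratic Gr\"obner basis.
\item[(b)] If $n\ge8$, then $R$ does not satisfy $N_2$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=6$ the class in (a) is the Segre cubic. So this exception persists for all $n$, in increasing homological degree. For $n\ge10$ and characteristic other than $3$, we do not determine whether $n/2-1$ is the \emph{first} non-linear step.
\end{remark}

\subsection{Outline of the proof of Theorem~\ref{mainthm}}
\begin{enumerate}
\item We show that the binomial relations span the quadrics (\S\ref{s:quad}). It follows that a homomorphism $\epsilon$ to $\F_3[t]$ kills $Q_n$. It does not kill the Segre relation.
\item Using a toric degeneration, we show that $I_n/Q_n$ is generated by \emph{flips} (\S\ref{s:flip}). These compare two matchings in a cubic graph that differ along one cycle.
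\item We shorten the cycle to a square (\S\ref{s:short}).
\item We show that the resulting square flips are all equal up to sign (\S\ref{s:fin}). A Pl\"ucker relation then shows that their common value is killed by $3$.
\end{enumerate}
The corollaries are proved in \S\ref{s:cor}. Theorem~\ref{mainthm2} is proved in \S\ref{s:koszul}, which depends only on \S\ref{s:review}.

\subsection{Relationship with earlier work}
The graphical formalism and the reduction to unit weights are from \cite{HMSV1}, where it is shown that $I_n$ is generated in degree at most four. The case of Corollary~\ref{cor:weights} in which all weights are even is also proved there, and \cite{HH} gives a quadratic Gr\"obner basis in that case.

Step (2) follows the strategy of \cite{HMSV2}, which uses a Speyer--Sturmfels degeneration \cite{SS} to reduce to ``generalized Segre cubics.'' We prove the form we need. The remainder of \cite{HMSV2} uses the representation theory of symmetric groups and an induction with base cases $n=8,10,12$. Steps (3) and (4) replace this. They give the primes $2,5,7,11$ and the exact answer at $3$, and they do not take the case $n=8$ as an input.

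\section{Review of the ring $R_L$}\label{s:review}

Let $L$ be an ordered set of cardinality $n=2m$. We write $R$, $I$, $Q$ for $R_n$, $I_n$, $Q_n$, and put $V=V_L=R^{(1)}$. The base ring is $\Z$ until \S\ref{s:koszul}.

\subsection{Graphs}
Put $p_{ab}=x_ay_b-x_by_a$. For a loopless directed multigraph $\Gamma$ on $L$, let $X_\Gamma$ be the product of the $p_{ab}$ over its edges. Then $R^{(d)}$ is the span of the $X_\Gamma$ with $\Gamma$ regular of degree $d$. All matchings are perfect matchings of the indicated set, and juxtaposition of graphs means union. Reversing an edge changes a sign, and we have the Pl\"ucker relation
\[
p_{ab}p_{cd}=p_{ad}p_{cb}+p_{ac}p_{bd}.
\]
We use two standard facts (see \cite[\S2]{HMSV2}).
\begin{enumerate}
\item[(F1)] The sign and Pl\"ucker relations generate all linear relations. When $L$ is placed on a circle, the non-crossing graphs with given valences form a basis for the span of all graphs with these valences. Applying the Pl\"ucker relation repeatedly to crossing edges terminates.
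\item[(F2)] Split $L$ into halves $L^+$ and $L^-$. Applying the Pl\"ucker relation repeatedly to an edge in $L^+$ and an edge in $L^-$ writes any regular graph as a combination of bipartite ones. Each of these is a union of matchings.
\end{enumerate}

\subsection{The homomorphism $\epsilon$}
For a directed matching $M=(a_1b_1)\cdots(a_mb_m)$, let $\sgn M$ be the sign of the permutation $a_1b_1\cdots a_mb_m$ of $L$. As in \cite{HMSV2}, put $Y_M=\sgn(M)X_M$. This does not depend on the directions, and $gY_M=\sgn(g)Y_{gM}$ for $g$ in the symmetric group $S_L$. The Pl\"ucker relation becomes
\begin{equation}\label{eq:pl}
Y_M+Y_{M'}+Y_{M''}=0 .
\end{equation}
Exchanging the edges of two matchings along one cycle of their union preserves the product of their signs. So the binomial relations are the differences $Y_{M_1}Y_{M_2}-Y_{M_3}Y_{M_4}$ with $M_1M_2=M_3M_4$.

By (F1) and \eqref{eq:pl} there is a ring homomorphism
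\[
\epsilon:\Sym(V)\to\F_3[t],\qquad Y_M\mapsto t ,
\]
and it kills the binomial relations. If $x$ is a product of three matchings and $\tau$ is a transposition, then
\begin{equation}\label{eq:twin}
\epsilon(x-\tau x)=2\epsilon(x)\ne0 .
\end{equation}
A Segre relation has this form, with $\tau$ exchanging two vertices on the same side of $K_{3,3}$.

\subsection{Collapsing vertices}
Let $|w|=n$, and divide $L$ into consecutive blocks of sizes $w_i$. Identifying the vertices in each block gives a map $R\to R_w$.

\begin{lemma}[cf.\ \cite{HMSV1}]\label{lem:collapse}
This map is surjective. Its kernel is spanned by the graphs with an edge inside a block, and is generated by the matchings with such an edge. Hence $I_w$ is the image of $I$.
\end{lemma}

\begin{proof}
The non-crossing graphs with no edge inside a block map bijectively to the non-crossing basis of $R_w$, and a graph with an edge $ab$ inside a block maps to zero. For such a graph, apply (F2) with $a\in L^+$ and $b\in L^-$. The edge $ab$ is never altered, so it lies in one matching of every resulting product.
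\end{proof}

\section{The binomial relations span $I^{(2)}$}\label{s:quad}

\begin{proposition}\label{prop:quad}
The binomial relations span $I^{(2)}$ over $\Z$. In particular $\epsilon(Q)=0$.
\end{proposition}

\begin{proof}
Let $E$ be the quotient of $\Sym^2V$ by the binomial relations. We must show that $E\to R^{(2)}$ is injective.

Each undirected $2$-regular graph with only even cycles defines an element $Y_MY_{M'}$ of $E$. We denote it by listing its cycles as cyclic words, omitting those that play no role. A bar denotes reversal. For non-empty words $U,W$ of even length, \eqref{eq:pl} gives
\begin{equation}\label{eq:words}
(U)(W)+(UW)+(U\ol W)=0 .
\end{equation}
Let $C$ be a word of odd length and $y$ a vertex. Apply \eqref{eq:words} with $W=yC$ and with $W=y\ol C$. Since $(yC)$ and $(y\ol C)$ are the same cycle, subtraction gives
\begin{equation}\label{eq:slide}
(UyC)-(Uy\ol C)=(UCy)-(U\ol Cy).
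\end{equation}

Fix halves $L^\pm$ and direct bipartite edges from $L^+$ to $L^-$. The free abelian group on the $2$-regular bipartite graphs maps to $E$ by $MM'\mapsto X_MX_{M'}$, and this map is onto by (F2). The ideal of relations among the $p_{rc}$, for $r\in L^+$ and $c\in L^-$, is generated over $\Z$ by the $3\times3$ minors of the matrix $(p_{rc})$. This is the second fundamental theorem for $\mathrm{GL}(2)$; see \cite{DP} or \cite[\S7]{BV}. It therefore suffices to show that the six-term sum
\[
\det(p_{r_ic_j})_{1\le i,j\le3}\cdot X_\Gamma
\]
vanishes in $E$, where $\Gamma$ is bipartite, with valence one at the $r_i$ and $c_j$ and valence two elsewhere. Such a $\Gamma$ consists of three paths and some even cycles.

Suppose each path joins an $r_i$ to a $c_j$. Then $\Gamma$ is the union of a matching $M$ of $L$ and a matching of the other $n-6$ vertices. The sum is $X_M$ times a linear relation, so it vanishes.

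Otherwise we may assume that the paths are a word $A$ from $r_2$ to $r_1$, a word $C$ from $c_1$ to $c_2$, and a word $Z$ from $c_3$ to $r_3$. Here $A$ and $C$ have odd length and $Z$ has even length. Exchanging the partners of two vertices of $L^+$ changes the sign of a bipartite matching. So the terms indexed by the permutations $1$, $(13)$, $(23)$ add up to
\[
T=\pm\big[(AC)(Z)+(AZC)+(AC\ol Z)\big]=\pm\big[(AZC)-(ACZ)\big],
\]
by \eqref{eq:words}. The permutation $\theta$ of $L$ that reverses $C$ preserves the directed graph $\Gamma$ and exchanges $c_1$ and $c_2$. Hence the whole sum is
\[
T-\theta T=\pm\big[(AZC)-(AZ\ol C)-(ACZ)+(A\ol CZ)\big].
\]
This is zero, because \eqref{eq:slide} moves the vertices of $Z$ past $C-\ol C$ one at a time.
\end{proof}

\section{Flips generate $I/Q$}\label{s:flip}

Put $\ol R=\Sym(V)/Q$. Since $\ol R^{(2)}=R^{(2)}$, every $2$-regular graph $\Gamma$ gives an element $X_\Gamma$ of $\ol R$. We write $X_\Gamma*X_M$ for its product in $\ol R$ with a matching.

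Let $C\subset L$ have even cardinality at least four, and let $\beta,\beta'$ be matchings of $C$ whose union is a single cycle. Let $\alpha$ be a matching of $L\setminus C$. Let $G$ be a graph with valence one on $C$ and two elsewhere. The element
\begin{equation}\label{eq:flip}
X_{G\beta'}*X_{\alpha\beta}-X_{G\beta}*X_{\alpha\beta'}
\end{equation}
lies in $I/Q$. We call it a \emph{flip} of \emph{length} $|C|$. If $M$ and $M'$ are any two matchings in a cubic graph $\Gamma$, then $X_{\Gamma\setminus M}*X_M-X_{\Gamma\setminus M'}*X_{M'}$ is a sum of flips, as one sees by changing $M$ into $M'$ one cycle at a time.

\begin{proposition}\label{prop:flip}
The flips generate the ideal $I/Q$ of $\ol R$.
\end{proposition}

\subsection{Profiles}
Identify $L$ with $\{1,\dots,2m\}$, and put $P_i=\{2i-1,2i\}$ and $L_i=\{1,\dots,2i\}$. For a regular graph of degree $d$, let $2a_i$ and $2b_i$ be the numbers of edges leaving $P_i$ and $L_i$. We call the integers $(a_i,b_i)$ its \emph{profile} and their sum its \emph{level}. Both are additive under union. We have $b_0=b_m=0$ and
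\begin{equation}\label{eq:tri}
|b_i-b_{i-1}|\le a_i\le\min(d,\,b_{i-1}+b_i).
\end{equation}

\begin{lemma}\label{lem:lead}
For each regular graph $\Gamma$ there is a unique non-crossing graph $\Gamma_0$ with the same degree and profile, and $X_\Gamma=\pm X_{\Gamma_0}$ modulo non-crossing graphs of lower level.
\end{lemma}

\begin{proof}
Consider crossing edges $pr$ and $qs$, with $p<q<r<s$. If $q$ and $r$ lie in different pairs $P_i$, then replacing these edges by $ps,qr$ preserves the profile, and replacing them by $pq,rs$ lowers the level. If $q$ and $r$ lie in the same pair, the roles are reversed. By (F1), only uniqueness remains.

There are $d-a_i$ edges inside $P_i$, and $a_i+b_{i-1}-b_i$ edges from $P_i$ to the left. In a non-crossing graph, $2i$ cannot have an edge leaving $P_i$ to the left while $2i-1$ has one leaving $P_i$ to the right. So the profile determines the numbers of leftward and rightward edges at every vertex. These determine the graph, by matching brackets.
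\end{proof}

We regard the profile of a matching as a \emph{walk} through the heights $b_0,\dots,b_m$. Each step is an up step $\sU$, a down step $\sD$, or a flat step at some height $h$. A flat step is called $\sE_h$ if $a_i=0$ and $\sF_h$ if $a_i=1$, and $\sF_0$ is forbidden. Every such walk from height $0$ to height $0$, with non-negative heights, comes from a matching: read $\sU,\sD,\sE,\sF$ as the brackets \texttt{((}, \texttt{))}, \texttt{()}, \texttt{)(}. A collection of walks is \emph{balanced} if at each position their heights differ by at most one.

\begin{lemma}\label{lem:two}
Every profile of degree two is the sum of a balanced pair of walks.
\end{lemma}

\begin{proof}
Write $(b,a,b')=(b_{i-1},a_i,b_i)$. Join $\lfloor b/2\rfloor$ to $\lfloor b'/2\rfloor$ and $\lceil b/2\rceil$ to $\lceil b'/2\rceil$, and give $a-|b-b'|$ of the flat steps the type $\sF$. By \eqref{eq:tri} this can be done without $\sF_0$ unless $(b,a,b')=(1,2,1)$. In that case use $\sU$ and $\sD$. Now concatenate the steps.
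\end{proof}

By a \emph{monomial} we mean a product of matchings. The two lemmas and induction on the level give the following.
\begin{enumerate}
\item[($\dagger$)] If a graph $\Gamma$ of degree two has the same profile as $MM'$, then $X_\Gamma=\pm X_MX_{M'}$ in $R^{(2)}$ modulo monomials of lower level.
\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:flip}}
Let $R'$ be the quotient of $\ol R$ by the flips. We claim that two monomials with the same degree $d$ and profile agree in $R'$ up to sign, modulo monomials of lower level. Granting this, $R'$ is spanned by one monomial for each degree and profile. These are linearly independent in $R$ by Lemma~\ref{lem:lead}, so $R'=R$.

By Lemma~\ref{lem:lead} we may treat a monomial as a collection of $d$ walks. Two moves preserve it up to sign and lower terms.

\emph{The quadratic move} replaces two walks by two others with the same sum. It is allowed by ($\dagger$). In particular we may exchange the tails of two walks where they meet. So only the multiset of steps at each position matters. We may also replace two steps at one position by two others with the same multisets of initial and of final heights, and the same total $a_i$.

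\emph{The cubic move} replaces three steps $\sU$, $\sD$, $\sE_1$ at position $i$, where $\sU$ goes from $0$ to $1$ and $\sD$ from $1$ to $0$, by $\sE_0$, $\sF_1$, $\sF_1$. To justify it, let $\Gamma$ be the union of the three matchings. The first restricts to a matching of $L_{i-1}$, the second to a matching of $L\setminus L_i$, and the third contains the edge $P_i$. These pieces form a matching $M'\subset\Gamma$, whose walk is the new one through $\sE_0$. In $R'$ the product of the three matchings equals $X_{\Gamma\setminus M'}*X_{M'}$. Now apply ($\dagger$) to $\Gamma\setminus M'$ and the other two new walks.

Replacing an unbalanced pair by a balanced one lowers the sum of the squares of the heights. So we may assume that both collections are balanced. They then have the same multiset of heights at each position. It remains to make their steps agree at a given position $i$.

Suppose first that all initial and final heights there are $0$ or $1$. The numbers of steps $\sU,\sD,\sE_1,\sE_0,\sF_1$ are determined by $d,b_{i-1},a_i,b_i$ up to adding a multiple of $(1,1,1,-1,-2)$. So cubic moves suffice.

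Now suppose some height is at least $2$. If both $\sU$ and $\sD$ occur, then by balance they join the same two heights $h$ and $h+1$, and $h\ge1$. Replace them by $\sF_h$ and $\sF_{h+1}$. After repeating this, one of the two types is absent. The multisets of initial and final heights then determine the steps, apart from the labels $\sE$ and $\sF$. The number of labels $\sF$ is fixed by $a_i$, and quadratic moves permute the labels of the flat steps of positive height. This proves the claim. \qed

\section{Reduction to flips of length four}\label{s:short}

The graph $G$ in \eqref{eq:flip} consists of cycles and of paths with their ends in $C$. We call a path \emph{odd} or \emph{even} according to its number of interior vertices.

\begin{proposition}\label{prop:short}
Every flip is a $\Z$-linear combination of flips of length four in which $G$ consists of two odd paths.
\end{proposition}

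The expression \eqref{eq:flip} is linear in each of $X_G$, $X_\alpha$, $X_\beta$, $X_{\beta'}$, so we may apply Pl\"ucker relations within each of these graphs. Applied to an edge of a cycle of $G$ and an edge of a path, the relation splices the cycle into the path in both terms. We may thus assume that $G$ has no cycles. The number of odd paths is then even.

\begin{lemma}\label{lem:even}
If $G$ consists of even paths, then the flip is zero.
\end{lemma}

\begin{proof}
Taking alternate edges, write $G=M\gamma$ with $M$ a matching of $L$ and $\gamma$ a matching of $L\setminus C$. The flip is $X_M(X_{\gamma\beta'}X_{\alpha\beta}-X_{\gamma\beta}X_{\alpha\beta'})$, a multiple of a binomial relation.
\end{proof}

\begin{lemma}\label{lem:order}
Let $|C|\ge6$. Up to sign and modulo shorter flips, \eqref{eq:flip} is independent of $\beta$ and $\beta'$.
\end{lemma}

\begin{proof}
Let $p,q,r,s$ be consecutive on the cycle $\beta\beta'$. The edges $pq$ and $rs$ lie in the same matching; apply the Pl\"ucker relation to them. One term is the flip with $q$ and $r$ transposed on the cycle. In the other, $qr$ lies in both matchings. Transferring it to $G$ and $\alpha$ exhibits this term as a shorter flip. Adjacent transpositions generate all permutations of $C$.
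\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
By Lemma~\ref{lem:even} it is enough to express a flip of length $2l\ge6$ in terms of shorter ones. Let $o$ be the number of odd paths among the $l$ paths of $G$. We may assume $o\ge2$.

We first arrange that some path has exactly one interior vertex. If none does, take odd paths $c\,a\,b\cdots$ and $c'a'\cdots$, and apply the Pl\"ucker relation to $ab$ and $c'a'$. One term contains the path $c\,a\,c'$. The other has $o-2$ odd paths, and is handled by induction on $o$.

So suppose $G$ contains a path $c\,a\,c'$. Color the edges of each path alternately red and green, so that $ca$ is red and even paths have red end edges. Let $C_r$ and $C_g$ be the vertices of $C\setminus\{c,c'\}$ lying on a red and on a green edge, respectively. Then $|C_g|=o-1$ and $|C_r|=2l-o-1$ are odd. By Lemma~\ref{lem:order} we may take the cycle $\beta\beta'$ to visit
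\[
c,\quad C_r,\quad c',\quad C_g
\]
in this order, beginning with an edge of $\beta'$. Color its arc from $c$ to $c'$ through $C_r$ green, and its other arc red.

The edges of $\beta'$ on these arcs cover $C_r\cup\{c\}$ and $C_g\cup\{c'\}$, respectively. So the colors split $G\beta'$ into a red and a green matching. The edges of $\beta$ cover $C_r\cup\{c'\}$ and $C_g\cup\{c\}$. So the colors also split $G\beta$, once we exchange the colors of $ca$ and $ac'$.

Let $M$ and $M'$ be the two red matchings and put $\Gamma=G\alpha\beta\beta'$. Both terms of the flip are now products of three matchings, and regrouping them shows that the flip equals
\[
X_{\Gamma\setminus M}*X_M-X_{\Gamma\setminus M'}*X_{M'} .
\]
The matchings $M$ and $M'$ differ only along the cycle through $a,c',C_g,c$. So this is a flip of length $o+2\le l+2<2l$.
\end{proof}

\section{Completion of the proof of Theorem~\ref{mainthm}}\label{s:fin}

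Assume $n\ge8$. In this section we show that the flips of Proposition~\ref{prop:short} all agree up to sign.

\subsection{A square flip depends only on a bipartition}
Let $J\subset L$ have four elements. Any two of its three matchings form a basis of $V_J$, and \eqref{eq:flip} is alternating in $X_\beta$ and $X_{\beta'}$. So up to sign the flip with $C=J$ depends only on $G$ and $\alpha$. We denote it by $\sigma(G,\alpha)$.

A \emph{datum} $(J,A,B,\alpha)$ consists of a partition $L=J\sqcup A\sqcup B$ with $|J|=4$ and $|A|=|B|+2$, and an arbitrary matching $\alpha$ of $A\cup B$. A graph $G$ is \emph{adapted} to it if $G$ consists of two disjoint paths covering $L$, with ends in $J$, and each edge joins $A$ to $B\cup J$. Every $G$ consisting of two odd paths is adapted to some partition.

\begin{lemma}\label{lem:datum}
Up to sign, $\sigma(G,\alpha)$ is the same for all $G$ adapted to a given datum. Its image under $\epsilon$ is non-zero.
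\end{lemma}

\begin{proof}
Take an edge $ab$ of one path and an edge $a'b'$ of the other, with $a,a'\in A$. In the Pl\"ucker relation, the term with $aa',bb'$ has two even paths and contributes zero by Lemma~\ref{lem:even}. So \emph{switching} to $ab',a'b$ changes $\sigma$ at most by a sign. The new graph is again adapted.

Write $J=\{v_1,\dots,v_4\}$, and fix an adapted graph $G_0$ whose second path is $v_3\,a_0\,v_4$. We transform $G$ into $G_0$ by building the first path, starting from $v_1$. Suppose it is correct up to a vertex $z$, that $e$ is the next edge in $G$, and that the next vertex should be $u$. If $u$ lies on the other path, switching $e$ with an edge at $u$ creates the edge $zu$. If $u$ lies further along the same path, first switch $e$ with any edge of the other path; this moves $u$ to the other path. Once the first path is correct, so is the second.

For $G_0$ take $\beta=(v_3v_1)(v_4v_2)$ and $\beta'=\tau\beta$, where $\tau$ transposes $v_3$ and $v_4$. Then $G_0\beta'$ is a single even cycle, and the flip has the form $x-\tau x$ with $x$ a monomial. Apply \eqref{eq:twin}.
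\end{proof}

Define $s(J,A,B,\alpha)=\pm\sigma(G,\alpha)$, with the sign for which $\epsilon$ takes the value $t^3$. If two such elements agree up to sign, then they are equal. For $g\in S_L$ we therefore have
\begin{equation}\label{eq:equiv}
s(gJ,gA,gB,g\alpha)=\sgn(g)\,g\cdot s(J,A,B,\alpha).
\end{equation}

\subsection{Moving the square}
Call a datum \emph{reduced} if $\alpha$ has no edge inside $B$. Then $\alpha$ has exactly one edge inside $A$, so the reduced data form a single $S_L$-orbit.

\begin{lemma}\label{lem:move}
Let $(J,A,B,\alpha)$ be a datum, and let $a\in A$ and $v\in J$. There is a reduced datum $(J',A',B',\alpha')$ with the same value of $s$, such that $J'=(J\setminus\{v\})\cup\{a\}$ and the $\alpha$-partner of $a$ lies in $A'$.
\end{lemma}

\begin{proof}
Call the vertices of $A\setminus\{a\}$ positive and those of $B\cup\{a\}$ negative. We construct two matchings $\gamma$ and $\rho$ of $A\cup B$, each joining positive to negative vertices.

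The matching $\alpha$ has as many edges with two positive ends as with two negative ends. List its mixed edges first, each traversed from its negative end. Then list negative and positive edges alternately. Let $\gamma$ join the end of each edge to the start of the next, cyclically. Then $\gamma\alpha$ is a single cycle. Write its two bipartition classes as $A^*$ and $B'\sqcup\{a\}$. The $\alpha$-partner of $a$ lies in $A^*$.

Let $D$ consist of the positive vertices of $B'$ and the negative vertices of $A^*$. Every edge of $\gamma$ crosses both bipartitions, so $D$ is a union of edges of $\gamma$. List the edges of $\gamma$ with the one containing $a$ first and those in $D$ last. Let $\rho$ join the positive end of each to the negative end of the next, cyclically. Then $\gamma\rho$ is a single cycle. An edge of $\rho$ with both ends or neither end in $D$ joins $A^*$ to $B'\cup\{a\}$. If $D$ is non-empty there are two other edges: one lies in $A^*$ and one contains $a$. Thus $\rho$ has no edge inside $B'$.

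Write $J=\{h,h',u,v\}$. We build a cubic graph on $L$ from $\rho\gamma\alpha$. Move the end of the $\rho$-edge at $a$ to $v$, and the end of the $\gamma$-edge at $a$ to $u$, and call the results $\alpha'$ and $\gamma'$. Then join each of $h,h'$ to each of $v,u,a$. This graph is the union of the three matchings
\[
\alpha'\,(hu)(h'a),\qquad \gamma'\,(ha)(h'v),\qquad \alpha\,(hv)(h'u).
\]
Exchanging $h$ and $h'$ gives a second decomposition. Let $\kappa$ be the difference of the two monomials.

The third matchings of the two decompositions differ along a square on $J$. So $\kappa$ is a flip on $J$. Its graph $G$ consists of the path $h\,a\,h'$ and the cycle $\gamma\rho$ cut open at $a$. Hence $\kappa=\pm s(J,A,B,\alpha)$.

The first matchings differ along a square on $J'$. So $\kappa$ is also a flip on $J'$, whose graph consists of the path $h\,v\,h'$ and the cycle $\gamma\alpha$ cut open at $a$. Hence $\kappa=\pm s(J',A',B',\alpha')$ with $A'=A^*\cup\{v\}$. This datum is reduced.
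\end{proof}

\begin{proposition}\label{prop:one}
All data give the same element $s$ of $I/Q$.
\end{proposition}

\begin{proof}
Let $s$ be the value of a reduced datum $(J,A,B,\alpha)$, and let $H$ be the group of $g\in S_L$ with $gs=\sgn(g)s$. By Lemma~\ref{lem:move} and \eqref{eq:equiv} it suffices to show that $H=S_L$.

Consider any datum $(J_1,A_1,B_1,\alpha_1)$ with value $s$. By \eqref{eq:equiv}, $H$ contains all permutations of $J_1$. The same holds for the data obtained from it by Lemma~\ref{lem:move}, so $H$ contains all permutations of $J_1\cup A_1$.

In particular $H$ contains the permutations of $J\cup A$. Each $b\in B$ is the $\alpha$-partner of some $a\in A$. Lemma~\ref{lem:move} for this $a$ gives a datum with value $s$ and with $J'\cup A'\supset J\cup\{b\}$. So $H$ also contains the permutations of $J\cup\{b\}$. Thus $H=S_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
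The assertion about $Q$ is Proposition~\ref{prop:quad}. By Propositions~\ref{prop:flip}, \ref{prop:short} and \ref{prop:one}, the element $s$ generates $I/Q$.

Since $n\ge8$, the matching $\alpha$ of a datum has at least two edges. The Pl\"ucker relation for two of them gives $\pm s\pm s\pm s=0$. Applying $\epsilon$ shows that the three signs agree. Hence $3s=0$.

Suppose matchings $M$ and $M'$ share two edges. Let $J$ be the set of their ends, and let $\alpha$ and $\alpha'$ be the remaining parts of $M$ and $M'$. For $G$ consisting of two odd paths, the binomial relations give
\[
Y_{M'}\,\sigma(G,\alpha)=\pm Y_M\,\sigma(G,\alpha').
\]
Thus $Y_{M'}s=\pm Y_Ms$. Any two matchings are connected by changing two edges at a time, and each such change keeps $m-2\ge2$ edges. So $(I/Q)^{(d)}$ is generated as a group by $Y_M^{d-3}s$. This element is killed by $3$, and $\epsilon$ sends it to $t^d$. Therefore $\epsilon$ induces an isomorphism
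\[
I/Q\cong t^3\,\F_3[t].
\]
By \eqref{eq:twin}, every Segre relation equals $\pm s$. Finally, $R$ is a free $\Z$-module, so the ideal of relations over $k$ is $I\otimes k$. Its quotient by the quadrics is $(I/Q)\otimes k$.
\end{proof}

\begin{remark}
The cubic $s'$ of \cite[\S9]{HMSV8} is written in terms of non-crossing matchings directed from smaller to larger vertices. These have sign $+1$, and the coefficients of $s'$ add up to $8$. So $\epsilon(s')\ne0$, and $s'$ generates $I_8/Q_8$. This replaces the Smith normal form computations in the proof of \cite[Theorem~1.2]{HMSV8}.
\end{remark}

\section{Proofs of the corollaries}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Let $n=|w|$. By Lemma~\ref{lem:collapse}, $I_w$ is the image of $I_n$, which is zero for $n\le4$. For $n\ge6$ the ideal $I_n$ is generated by quadrics and any one Segre relation. Choose one whose graph has an edge inside a block. Both of its monomials map to zero.
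\end{proof}

Corollary~\ref{cor:simplest} follows from Theorem~\ref{mainthm} and the next proposition. Spanning the quadrics by simplest binomials, with small primes inverted, is the subject of \cite{HMSV3}. We include a short argument for completeness.

\begin{proposition}
The quotient of $I^{(2)}$ by the span of the simplest binomial relations is a finite $2$-group. It is non-zero for $n\ge10$.
\end{proposition}

\begin{proof}
First invert $2$. For an even set $A$, the module $V_A\otimes V_A$ is spanned by unions of two-colored cycles. Consider a cycle of length at least six, modulo graphs in which it is broken in two. By \eqref{eq:pl}, reversing two or four consecutive vertices changes its sign. But reversing four vertices is a product of six adjacent transpositions. So the cycle is congruent to zero. Hence graphs whose cycles have length two or four span.

For $|J|=4$, the module $V_J\otimes V_J$ is spanned by the three doubled matchings and by $\delta_J=Y_\beta\otimes Y_{\beta'}-Y_{\beta'}\otimes Y_\beta$, where $\beta\neq\beta'$. As a multilinear form on $(\Z^2\otimes\Z^2)^J$, the element $\delta_J$ is alternating, and evaluation on the standard basis shows that it is $\pm\det$. For disjoint $J$ and $K$, the Gram identity
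\[
\delta_J\delta_K=\pm\det(p_{ab}\otimes p_{ab})_{a\in J,\,b\in K}
\]
writes $\delta_J\delta_K$ in terms of doubled matchings. So $V_A\otimes V_A$ is spanned by products of doubled edges and at most one $\delta_J$.

A binomial relation is the image in $\Sym^2V$ of $(x-x^t)y$, where $x\in V_A\otimes V_A$, $y\in V_{L\setminus A}\otimes V_{L\setminus A}$, and the superscript $t$ exchanges the colors. Take $x$ and $y$ from the spanning sets just found. The image is zero unless each contains a $\delta$, and then it is a multiple of a simplest binomial relation. This proves the first statement.

For the second, identify $\C^2\otimes\C^2$ with the $2\times2$ matrices by means of the symplectic form. Exchanging the factors fixes the traceless matrices and negates the identity. Assign each of the quaternion matrices $\mathbf i,\mathbf j,\mathbf k\in\mathrm{SL}(2,\C)$ to two vertices, and the identity to the other $n-6$. Evaluation gives a linear form $\phi$ on $V\otimes V$. It factors through $\Sym^2V$ because $n-6$ is even.

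A cycle carrying the matrices $g_1,\dots,g_{2l}$ contributes the factor
\[
\pm\tr(g_1g_2^{-1}g_3\cdots g_{2l}^{-1})\in\{0,\pm2\}.
\]
Exchanging its colors multiplies this by $-1$ once for each identity matrix on it. A simplest relation has $m-2\ge3$ cycles, so $\phi$ sends it into $16\Z$. On the other hand, take a $4$-cycle carrying $1,\mathbf i,\mathbf j,\mathbf k$ and one cycle through all the other vertices. The corresponding binomial relation has value $\pm8$.
\end{proof}

\section{Higher syzygies: proof of Theorem~\ref{mainthm2}}\label{s:koszul}

\noindent{\it In this section the base ring is a field $k$, and $n=2m\ge6$.}

\vskip 1ex

The configurations in which $m-1$ given points coincide form a linear space $\P^{m-1}$ in $\Proj R$. It contains $m+1$ strictly semistable points. They are linearly dependent, which gives their ideal a non-linear syzygy. We will show that this forces a non-linear syzygy over $R$.

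\subsection{A linear subspace and a normal derivative}
Write $L=\{a_1,\dots,a_{m-1},b_0,\dots,b_m\}$. Let $P\subset k[t_0,\dots,t_m]$ be the subring generated by the differences $t_i-t_j$. It is a polynomial ring in $m$ variables. Let $q_j\in\Proj P$ be the point where the $t_i$ with $i\ne j$ are all equal. The points $q_0,\dots,q_m$ form a projective frame. Let $\mf a\subset P$ be their ideal.

With $\eta^2=0$, substitute for the coordinates $(x,y)$ as follows:
\[
b_i\mapsto(1,t_i),\qquad a_1\mapsto(\eta,1),\qquad a_j\mapsto(0,1)\quad(j\ge2).
\]
Write the image of $f\in R$ as $\pi(f)+\eta\,\partial(f)$. A graph of degree $d$ with $e$ edges among the $a_j$ has $d+e$ edges among the $b_i$. It follows that $\pi:R\to P$ is a surjection of graded rings. Let $\mf b$ be its kernel.

The map $\pi$ factors through $R_w$ with $w=(m-1,1,\dots,1)$. The map $R_w\to P$ is injective, since $\mathrm{SL}(2)$ can move the first vector to $(0,1)$. By Lemma~\ref{lem:collapse}, $\mf b$ is thus spanned by the graphs with $e\ge1$. On such a graph $\partial$ is either zero or, up to sign, a product of $d+1$ differences $t_i-t_j$. No index occurs in all of them, so the product vanishes at every $q_j$. By the Leibniz rule we obtain a map of graded $R$-modules
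\[
\partial:\mf b\to\mf a(1).
\]

\begin{lemma}\label{lem:points}
The module $\Tor^P_{m-2}(\mf a(1),k)$ vanishes in degrees less than $m$.
\end{lemma}

\begin{proof}
We must show that $\Tor^P_{m-1}(P/\mf a,k)$ vanishes in degrees $m-1$ and $m$, and we compute it with the Koszul complex. The first case holds because $\mf a$ contains no linear form. Let $W$ be the dual of $P^{(1)}$. In degree $m$, a chain is an element of $\bigwedge^{m-1}P^{(1)}\otimes P^{(1)}$, that is, an endomorphism $\theta$ of $W$. It is a cycle when the quadratic map $u\mapsto u\wedge\theta(u)$ vanishes at every $q_j$. Since the $q_j$ form a frame, $\theta$ is then a scalar. The scalars are the boundaries.
\end{proof}

The next lemma is a standard property of algebra retracts (cf.\ \cite{Herzog}).

\begin{lemma}\label{lem:retract}
The graded vector space $\Tor^R_{i-1}(\mf b,k)$ is a summand of $\Tor^R_i(k,k)$.
\end{lemma}

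\begin{proof}
Lift a basis of $P^{(1)}$ to $R^{(1)}$, and tensor the Koszul complex of the lifts with the minimal free resolution of $P$ over $R$. The result is a minimal free resolution of $k$.
\end{proof}

\subsection{Proof of part (a)}
Let $F_\bullet$ be the minimal free resolution of $\mf b$ over $R$, and $G_\bullet$ that of $\mf a(1)$ over $P$. Lift $\partial$ to a map of complexes of graded $R$-modules $F_\bullet\to G_\bullet$. Suppose $\Tor^R_{m-1}(k,k)$ is concentrated in degree $m-1$. By Lemma~\ref{lem:retract}, $F_{m-2}$ is generated in degree $m-1$. By Lemma~\ref{lem:points}, the map $F_{m-2}\to G_{m-2}$ is then zero. We obtain a contradiction by localizing at $q_0$.

For $1\le i\le m-1$ choose a matching $M_i$ containing the edges $b_ib_m$ and $b_0a_1$. Also choose a matching $M$ containing $b_0b_1$ and $b_ma_2$. In each of them, let all other edges run from a $b$ to an $a$. Put
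\[
z_i=X_{M_i},\qquad g_i=z_i\,X_M\,\frac{p_{a_1a_2}\,p_{b_0b_m}}{p_{b_0a_1}\,p_{b_ma_2}} .
\]
Each $g_i$ is a regular graph of degree two containing $a_1a_2$, so it lies in $\mf b$. We have
\[
z_ig_j=z_jg_i,\qquad \pi(z_i)=t_m-t_i,\qquad \partial(g_i)=h\,\pi(z_i),
\]
where $h=(t_1-t_0)(t_m-t_0)$. The $\pi(z_i)$ form a regular sequence generating the prime ideal $\mf p$ of $q_0$, and $h\notin\mf p$.

Let $K_\bullet$ be the truncated Koszul complex of the $z_i$, with $K_j=\bigwedge^{j+1}R^{m-1}$ for $j\ge0$. The map $K_0\to\mf b$ given by the $g_i$ kills the image of $K_1$, so it lifts to $K_\bullet\to F_\bullet$. The composite with $F_\bullet\to G_\bullet$ induces a map
\[
K_\bullet\otimes_RP\to G_\bullet
\]
which is zero in homological degree $m-2$. The source is a free resolution of $\mf p$, and the map lifts $h:\mf p\to\mf a$. After localizing at $\mf p$, multiplication by $h$ is an isomorphism. So the map induces an isomorphism on $\Tor_{m-2}$ with the residue field of $P_{\mf p}$. This $\Tor$ is one-dimensional, because the differentials of $K_\bullet\otimes_RP$ have entries in $\mf p$. This is a contradiction. \qed

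\subsection{Proof of part (b)}
We restrict syzygies to a linear section, in the spirit of \cite{EGHP}. Let $m\ge4$ and $w=(m-2,m-2,1,1,1,1)$. Place the first two points at $(1,0)$ and $(0,1)$, and the others at $(1,t_i)$. This identifies $R_w$ with the ring generated by the six products $t_it_j$, $1\le i<j\le4$. That ring is the complete intersection of two quadrics
\[
u_{12}u_{34}=u_{13}u_{24}=u_{14}u_{23}.
\]
By Lemma~\ref{lem:collapse}, $I^{(2)}$ has a basis $f_1,f_2,\dots$ in which $f_1$ and $f_2$ map to these two quadrics and the other elements map to zero. The two quadrics have no linear syzygy. So in any linear syzygy among the $f_i$, the coefficients of $f_1$ and $f_2$ map to zero in $\Sym(R_w^{(1)})$. The same then holds for every syzygy generated by linear ones. It fails for the syzygy $(f_2,-f_1,0,\dots,0)$. \qed

\end{document}
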